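\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\m}{\mathfrak m}
\newcommand{\F}{\mathbf F}

\title[Bi-Lipschitz triviality of real analytic families]
{Bi-Lipschitz trivial families of real analytic functions\\
are trivialised by Lipschitz vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F_t$ be a real analytic family of function-germs or map-germs whose members are bi-Lipschitz right equivalent, or contact equivalent, with uniform constants. Nothing is assumed about the dependence of the equivalences on $t$. We show that the family is trivialised by the flows of Lipschitz vector fields. Thus the converse of the Lipschitz Thom--Levine criterion, which fails for smooth functions, holds for real analytic ones, in all dimensions and for arbitrary singularities. In particular the real zero-sets satisfy the Whitney conditions. We also obtain a criterion for the presence of Lipschitz moduli in one-parameter polynomial families.
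\end{abstract}

\maketitle

\section{Introduction.}

Lipschitz equisingularity theory began with the stratification theorems of T.~Mostowski \cite{M} and A.~Parusi\'nski \cite{P}, in which trivialisations are obtained by integrating Lipschitz vector fields. The same method is the standard way to prove bi-Lipschitz triviality of families of functions (\cite{FR1,NRT}). A.~Fernandes and M.~Ruas \cite{FR2} call a family which can be trivialised in this way {\em strongly} bi-Lipschitz trivial.

Non-triviality is usually proved by finding an invariant. Examples are the multiplicity of a function (J.-J.~Risler and D.~Trotman \cite{RT}), the moduli of J.-P.~Henry and A.~Parusi\'nski \cite{HP1,HP2}, and the directional dimension of S.~Koike and L.~Paunescu \cite{KP}. The last of these arose from the real families of Brian\c con--Speder and of Oka, which are blow-analytically trivial but not bi-Lipschitz trivial.

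A basic question is whether the vector field method is complete. If it is, every failure of triviality has an infinitesimal cause, such as those studied by T.~Gaffney \cite{G}. L.~C\^amara and M.~Ruas \cite{CR} gave a positive answer for weighted homogeneous functions of two complex variables. Recently D.~Chakraborty and S.~Trivedi \cite{CT} gave a negative answer for $C^\infty$ functions. We settle the real analytic case. The precise definitions are in \S 2.

\medskip
\noindent{\bf Main Theorem.} {\em Let $F(x,t)$, $(x,t)\in\R^n\times\R^k$, be a real analytic family of map-germs. For right equivalence, and likewise for contact equivalence, the following are equivalent.
\begin{enumerate}
\item $F$ is uniformly bi-Lipschitz trivial.
\item $F$ satisfies an infinitesimal condition $(I)$ on sets of at most $2^n$ points.
\item $F$ is trivialised by vector fields $\partial/\partial t_i+\xi_i(x,t)$, $1\le i\le k$, which are Lipschitz in $(x,t)$ and satisfy $\xi_i(0,t)=0$.
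\end{enumerate}
For right equivalence the vector fields can be chosen subanalytic.}
\medskip

We derive two consequences.

\begin{thm}\label{whitney}
Let $F$ be uniformly bi-Lipschitz contact trivial. Then near the origin
\begin{equation}\label{thom}
|\partial_tF|\le C\,(|x|\,|D_xF|+|F|),
\end{equation}
and the term $|F|$ can be omitted if $F$ is uniformly right trivial. The smooth part of $F^{-1}(0)$ satisfies Verdier's condition $(w)$, hence Whitney's conditions, along $\{0\}\times\R^k$. The direction set of $F_t^{-1}(0)$ at $0$, if non-empty, is a Lipschitz function of $t$ for the Hausdorff distance.
\end{thm}

\begin{thm}\label{moduli}
Let $F(x,t)$, $t\in\R$, be a real polynomial family, and fix one of the two equivalences. Then $\R$ is a finite union of points and open intervals, on each of which one of the following holds: $F$ is locally trivialised by Lipschitz vector fields, or every bi-Lipschitz class contains $F_t$ for at most countably many $t$.
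\end{thm}

The proof comes down to moving a finite set of points {\em analytically} with $t$, while keeping control of their distances and of $F$. We enclose the set in successively smaller anisotropic boxes. These are cut out by maximal contact hypersurfaces and coefficient ideals, as in resolution of singularities (\cite{BM,ATW}). To see that the boxes are respected by bi-Lipschitz maps we compare volumes of thin neighbourhoods, an idea taken from the treatment of sea-tangle neighbourhoods in \cite{KP}. Orders of magnitude are handled in a non-archimedean field, as in \cite{HY}. The passage from finite sets to vector fields is a theorem of C.~Fefferman and P.~Shvartsman \cite{FS}.

In \S 3 we give examples. The boxes are introduced in \S 4 and refined in \S 5. In \S 6 we reduce the problem to finite sets, and in \S 7 we complete the proofs.

\section{Uniform and strong triviality.}

It is convenient to treat both equivalences together. A {\em system} is a list $\F=(F^0;F^1,\dots,F^l)$ of real analytic map-germs at $0\in\R^n\times\R^k$ which vanish on $\{x=0\}$. We write $F^\nu_t=F^\nu(\cdot,t)$, and $B_r$ for the closed ball of radius $r$ about $0$.

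\begin{defn}
We say that $\F_t$ and $\F_{t'}$ are {\em $L$-equivalent} if there is an $L$-bi-Lipschitz embedding $h:B_{1/L}\to\R^n$ such that $h(0)=0$ and
$$
F^0_{t'}\circ h=F^0_t,\qquad L^{-1}|F^\nu_t|\le|F^\nu_{t'}\circ h|\le L|F^\nu_t|\quad(\nu\ge1).
$$
The system is {\em uniformly (bi-Lipschitz) trivial} if there is $L$ such that $\F_0$ and $\F_t$ are $L$-equivalent for all $t$ near $0$.
\end{defn}

Right equivalence is the case $\F=(F;\ )$, and contact equivalence is the case $\F=(0;F)$. By invariance of domain, $h(B_{1/L})$ contains $B_{1/L^2}$. So equivalences can be inverted and composed, with a controlled change of $L$.

Let $K_i^C(x,t)$ be the compact convex set of all $\xi\in\R^n$ such that $|\xi|\le C|x|$ and, at the point $(x,t)$,
$$
\partial_{t_i}F^0+D_xF^0\,\xi=0,\qquad
|\partial_{t_i}F^\nu+D_xF^\nu\,\xi|\le C|F^\nu|\quad(\nu\ge1).
$$

\begin{defn}
Condition $I(t,C)$ says: for every $i$ and every set $X\subset B_{1/C}$ of at most $2^n$ points, there is a $C$-Lipschitz map $\xi:X\to\R^n$ with $\xi(x)\in K_i^C(x,t)$. {\em Condition} $(I)$ says that, for some $C$, condition $I(t,C)$ holds for all $t$ near $0$.

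The system is {\em strongly trivial} if there are $C$ and Lipschitz maps $\xi_i(x,t)$, defined near the origin, with $\xi_i(x,t)\in K_i^C(x,t)$.
\end{defn}

Strong triviality is the meaning of (3) in the Main Theorem. It implies uniform triviality, by integration and Gronwall's inequality. We shall use two selection theorems.

\begin{thm}[\cite{FS}, Theorem 1.1]\label{fs}
Let $K$ assign a non-empty compact convex subset of $\R^n$ to each point of a metric space. Suppose that the restriction of $K$ to every set of at most $2^n$ points has a $C$-Lipschitz selection. Then $K$ has a $\gamma C$-Lipschitz selection, where $\gamma$ depends only on $n$.
\end{thm}

\begin{thm}[\cite{PR}]\label{pr}
Let $K$ be a map from a subset of a Euclidean space to the affine subspaces of $\R^n$, definable in an o-minimal expansion of $\R$. If $K$ has a Lipschitz selection, then it has a definable Lipschitz selection.
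\end{thm}

\section{Main problem and examples.}

\noindent{\bf Main Problem.} {\em Is every uniformly trivial real analytic system strongly trivial?}

\medskip
The same question for real analytic {\em sets} has a negative answer.

\begin{example}
The surface $y^3=x^3(t^2+x^2)$ is the graph of $g=x(t^2+x^2)^{1/3}$. Since $\partial_xg$ is bounded, the maps $(x,y)\mapsto(x,y+g(x,t))$ trivialise its sections with uniform bi-Lipschitz constants. On the line $t=x$, however, $\partial_tg$ has order $x^{2/3}$. So condition $(w)$ fails along the $t$-axis.
\end{example}

For functions, Theorem \ref{whitney} allows one to disprove triviality with a single real arc. We illustrate this on the two families discussed in \cite{KP}.

\begin{example}
For Oka's family $x^8+y^{16}+z^{16}+tx^5z^2+x^3yz^3$, take $(x,y,z,t)=(s^4,0,s^5,0)$. The left and right sides of \eqref{thom} have orders $30$ and $31$ in $s$. For the Brian\c con--Speder family $z^5+tzy^6+y^7x+x^{15}$, take $(0,s^5,s^8,-5s^2)$. The orders are $38$ and $40$. Hence neither family is uniformly contact trivial.
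\end{example}

\section{Tubes and their volume properties.}

We call a set {\em small} if its cardinality is at most $2^{\aleph_0}$. We work in a $(2^{\aleph_0})^+$-saturated nonstandard extension, with field ${}^*\R$ and set of infinitesimals $\m$. By saturation, a cover of an internal set by a small family of internal sets has a finite subcover. Also, a small set of positive infinitesimals has a positive lower bound and an infinitesimal upper bound.

We write $a\lesssim b$ if $a\le Cb$ for some real $C$, and $a\approx b$ if $a\lesssim b\lesssim a$. We write $a\ll b$ if $a/b\in\m$. If internal functions satisfy $a\lesssim b$ at every point of an internal set, then one real constant serves for all its points.

Call a set $\Theta\subset\R^k$ {\em thick} if $0\in\Theta$ and no non-zero analytic germ at $0$ vanishes on the germ of $\Theta$. In \S 4 and \S 5 we fix a thick set $\Theta$ and put $\T={}^*\Theta\cap\m^k$. We also fix $L$-bi-Lipschitz embeddings $h_t:(B_{1/L},0)\to(\R^N,0)$, $t\in\Theta$, of a ball in $\R^N$. For $t,t'\in\T$, the map $h_{t'}h_t^{-1}$ is a bijection from $\m^N\times\{t\}$ to $\m^N\times\{t'\}$. We call it a {\em transport}. A subset of $\m^N\times\T$ is {\em invariant} if all transports preserve it. A function is {\em invariant} if they preserve it up to $\approx$.

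A {\em germ} in variables $w$ will now mean a function $\varphi(w)=H(a,w)$, where $H$ is a vector of real convergent power series and $a$ is a tuple of infinitesimals. It is defined on ${}^*Q$ for a real cube $Q$ about $0$. Its {\em reduction} is $\bar\varphi=H(0,\cdot)$. Finite constants are germs, and germs are stable under the usual analytic operations, including the inverse function theorem. A {\em scaled germ} is a germ multiplied by an element of ${}^*\R$. The following facts are of a standard kind (cf. \cite{DD}).

\begin{lem}\label{germs}
{\rm(1)} Given a vector $H(a,z)$ of convergent series, there is $K$ such that its components lie in the ideal of $\R\{a,z\}$ generated by the components of $\partial_z^\beta H(a,0)$, $|\beta|\le K$.

{\rm(2)} A non-zero scaled germ can be written $c\varphi$ with $\bar\varphi\ne0$. Its {\em size} $|c|$ is $\approx$ its supremum on any sufficiently small real cube.

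{\rm(3)} If a scaled germ in $(t,w)$ is $\lesssim\theta$ for all $t\in\T$ and all infinitesimal $w$, then its size is $\lesssim\theta$.

{\rm(4)} Let $f$ be an internal function which is a non-zero scaled germ at each point of a connected real open set $U$. Then its sizes at all points of $U$ are comparable. Suppose that $|f|\lesssim\theta$ on an internal set of non-infinitesimal volume contained in ${}^*U_0$, where $U_0\subset U$ is compact. Then these sizes are $\lesssim\theta$.
\end{lem}

\begin{proof}
(1) Finitely many Taylor coefficients of $H$ in $z$ generate the ideal of all of them. Its extension to $\R\{a,z\}$ contains the components of $H$, by Krull's intersection theorem.

(2) Divide by the largest of the generators in (1).

(3) Suppose that $|c|\gg\theta$. There are arbitrarily small real points $(t,w)$, $t\in\Theta$, where $\bar\varphi\neq0$, and there $|\varphi|\ge(\theta/|c|)^{1/2}$. By overspill this inequality holds at an infinitesimal point with $t\in\T$, a contradiction.

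(4) By (2), the size is locally constant up to $\approx$. The standard part of $f/c$ is thus a non-zero analytic function on $U$. Its zero-set has measure zero, so $|f|\approx|c|$ at some point of the given set.
\end{proof}

Let $\sigma_1,\dots,\sigma_N$ be positive infinitesimals, called {\em sides}, and put $\|u\|=\max\sigma_i|u_i|$. A {\em chart} is a scaled germ $\psi(u,t)$ with values in ${}^*\R^N$, together with a real open cube $Q$ about $0$, such that
$$
|\psi(u,t)-\psi(u',t)|\approx\|u-u'\|\qquad(u,u'\in{}^*(3Q),\ t\in\T).
$$
We regard $(u,t)$ as coordinates of the point $(\psi(u,t),t)$. A point lies {\em in the chart} if $u\in{}^*Q$, and in its {\em core} if $u\in\m^N$. Formulae in a chart are required to hold on ${}^*(3Q)\times\T$. The cubes may be shrunk at any time.

\begin{defn}
A {\em tube} is an invariant set $T$ with a small family of charts, all with the same sides, such that:
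\begin{itemize}
\item[(T1)] the charts take values in $T$, and their cores cover $T$;
\item[(T2)] if $\psi(u,t)=\psi'(u',t)$, then $\psi'(u'+w,t)=\psi(u+\chi(w),t)$ for a germ $\chi$ with $\chi(0)=0$.
\end{itemize}
\end{defn}

The functions we consider measure the distance to an $m$-dimensional submanifold, with weights, and add a variable thickness $P$.

\begin{defn}\label{adm}
Let $0\le m\le N$, and suppose that $\sigma_1\gtrsim\dots\gtrsim\sigma_m$. Put $\sigma_0=1$. An invariant positive function $R$ on $T$ is {\em admissible of rank $m$} if in every chart
\begin{equation}\label{model}
R\approx\sum_{i>m}\omega_i(|u_i|)+P,\qquad P=|\Phi(t,u_1,\dots,u_m)|^{1/e}.
\end{equation}
Here $\Phi$ is a scaled germ, one of whose components is a non-zero constant. The $\omega_i$ are polynomials with non-negative coefficients in ${}^*\R$ and without constant term. They, and the positive integer $e$, do not depend on the chart. If $m<N$, we require in addition that, for some constant $\tau$:
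\begin{itemize}
\item[(A1)] $R\lesssim\tau\lesssim\sigma_m$, and for each $i>m$ either $\omega_i=0$ or $\omega_i(1)\approx\tau$;
\item[(A2)] $\sigma_i|u_i|\lesssim R$ for $i>m$;
\item[(A3)] $P(t,u')\lesssim P(t,u)+\|u-u'\|$.
\end{itemize}
\end{defn}

For $i>m$ and $0<\theta\lesssim\tau$, define $\delta_i(\theta)$ by $\omega_i(\delta_i(\theta))=\theta$ if $\omega_i\ne0$ and $\theta\ll\tau$. Otherwise put $\delta_i(\theta)=1$. Comparable values of $\theta$ give comparable values of $\delta_i(\theta)$.

A point $q$ in a chart is {\em central} if $u_i(q)\in\m$ whenever $i>m$ and $\omega_i\neq0$. Points of the core are central, and so are points where $R\ll\tau$. For $\rho>0$ put $\lambda_i=\min(\rho/\sigma_i,1)$. We define $S_\psi(q,\rho)^e$ to be the size of
$$
w\longmapsto\Phi\big(t(q),\,u_1(q)+\lambda_1w_1,\dots,u_m(q)+\lambda_mw_m\big).
$$
Thus $S_\psi(q,\rho)$ is the generic value of $P$ within distance $\rho$ of $q$.

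\begin{lem}[Volume Lemma]\label{volume}
Let $g$ be a transport. Let $q$ be central in a chart $\psi$, and let $g(q)$ be central in a chart $\psi'$. If $m<N$, assume that $R(q)\lesssim\rho$. Then $S_\psi(q,\rho)\approx S_{\psi'}(g(q),\rho)$.
\end{lem}

\begin{proof}
Put $\theta=S_\psi(q,\rho)$. If $m<N$, then $\theta\lesssim\tau$, and $\theta\lesssim\rho$ by (A3). Put
$$
V=\prod_{i\le m}\sigma_i\lambda_i\prod_{i>m}\sigma_i\delta_i(\theta).
$$
For $m<N$, call a point $z$ {\em low} if $R(z)\lesssim\rho$ and either $\theta\approx\tau$ or $R(z)\ll\tau$. For $m=N$ every point is low. This notion is invariant, and $q$ is low. We make two observations about a low point $z$ in a chart $\psi_1$. All sets are taken at the fixed parameter $t(z)$.

(a) Suppose that $S_{\psi_1}(z,\rho)\lesssim\theta$. Let $z_0$ be obtained from $z$ by setting to zero the coordinates $u_i$ with $\delta_i(\theta)\ll1$. These coordinates are infinitesimal, since $z$ is low. For small real $\varepsilon>0$, let $E$ be the coordinate box with centre $z_0$ and half-widths $\varepsilon\lambda_i$ $(i\le m)$ and $\varepsilon\delta_i(\theta)$ $(i>m)$. Then $\operatorname{Vol}E\approx V$, and $R\lesssim\theta$ on $E$. Let $Z$ be the union of $E$ and the coordinate segment from $z$ to $z_0$. All points of $Z$ are low, and its diameter is $\lesssim\rho$ by (A2).

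(b) Conversely, suppose that $R\lesssim\theta$ on an internal set of volume $\gtrsim V$, lying in $\psi_1({}^*(2Q))$ and within distance $\lesssim\rho$ of $z$. On this set $|u_i|\lesssim\delta_i(\theta)$ for $i>m$. By Fubini's theorem, $P\lesssim\theta$ on a bounded set of $w$ of non-infinitesimal volume. Hence $S_{\psi_1}(z,\rho)\lesssim\theta$ by Lemma \ref{germs} (4).

Now take the sets $E\subset Z$ of (a) for $q$ and $\psi$. By saturation, $g(Z)$ is covered by finitely many charts which meet it. We include $\psi'$ among them. By Lemma \ref{germs} (4), in any one of these charts the numbers $S(z,\rho)$, $z\in g(Z)$, are comparable. Call the chart {\em good} if they are $\lesssim\theta$.

Since $g$ is bi-Lipschitz, one chart contains a part of $g(E)$ of volume $\gtrsim V$. It is good by (b). Suppose that a good chart $\psi_1$ and a chart $\psi_2$ share a point $z\in g(Z)$. Apply (a) to $z$ and $\psi_1$. For small $\varepsilon$ the resulting box lies in $\psi_2({}^*(2Q))$ by (T2), so $\psi_2$ is good by (b). The charts are internally open and $g(Z)$ is internally connected. Therefore all the charts are good, and $S_{\psi'}(g(q),\rho)\lesssim\theta$. The opposite inequality follows by symmetry.
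\end{proof}

The identity is a transport, so we may omit $\psi$ in the range covered by the lemma. In particular $A(q):=S(q,1)$ is an invariant function on $T$. The next lemma is the source of analyticity in $t$.

\begin{lem}\label{time}
In any chart write $\Phi=c\varphi$ with $\bar\varphi\neq0$. Then $\bar\varphi(0,\cdot)\ne0$. Consequently $A^e\approx|c|$ at all central points of the chart.
\end{lem}

\begin{proof}
By Lemma \ref{germs} (1), there is a germ $b(t)$ with $\bar b\ne0$ such that $A^e\approx|c||b(t)|$ at the central points with parameter $t$. Its components are Taylor coefficients of $\varphi$ in $u$. Suppose that $\bar b(0)=0$. Then $|b(t)|$ is infinitesimal for all $t\in\T$.

At the parameter $0$, the function $A$ is constant up to $\approx$ on each core, and the family of cores is small. Transporting to $t=0$, we see that the numbers $|b(t)|$, $t\in\T$, form a small set of $\approx$-classes. They therefore have a common infinitesimal upper bound. This contradicts Lemma \ref{germs} (3).
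\end{proof}

\section{Shrinking of tubes.}

\begin{prop}\label{shrink}
Let $R$ be admissible of rank $m$ on $T$, let $p\in T$, and put $\theta=R(p)$. Then there is a tube $T'\subset T$ containing $p$ on which $R\lesssim\theta$, with the following properties.
\begin{enumerate}
\item Each chart of $T'$ comes from a chart of $T$ by a substitution
$$
(u_1,\dots,u_m)=\chi(t,u_1',\dots,u_m'),\qquad u_i=a_i+\delta_iu_i'\quad(i>m),
$$
which maps core into core. Here $\chi$ is a germ, bi-Lipschitz for the norms given by the sides, and $\delta_i=\sigma_i'/\sigma_i\approx\delta_i(\theta)$. The $a_i$ are constants, and $a_i=0$ if $\omega_i=0$.
\item $\sigma_1'\gtrsim\dots\gtrsim\sigma_m'$. If $m<N$, these sides are $\gtrsim\theta$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $m$. Replace $R$ by $R+\theta$, adding the component $\theta^e$ to $\Phi$. Then $P\ge\theta$ and $P(p)\approx\theta$. When $m=N$, all terms and conditions involving $\tau$ below are to be omitted.

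\medskip
\noindent{\em Step 1. The case $A(p)\approx\theta$.} By Lemma \ref{time}, this includes the case $m=0$. If $\theta\approx\tau$, take $T'=T$. Otherwise take the invariant set
$$
T'=\{q\in T\mid A(q)\lesssim\theta,\ R(q)\lesssim\theta\}.
$$
Keep the charts with $|c|\lesssim\theta^e$. In them $T'$ is given by $|u_i|\lesssim\delta_i(\theta)$, $i>m$. For each $i$ with $\omega_i\ne0$ substitute $u_i=\delta_i(\theta)(b_i+u_i')$, where the $b_i$ run over $\R$. This gives a small family of charts satisfying (T1). Their transition maps are scaled germs, and are finite at infinitesimal points by the description of $T'$. So (T2) follows from Lemma \ref{germs} (3).

\medskip
\noindent{\em Step 2. The order at $p$.} Now let $A(p)\gg\theta$. Then $R(p)\ll\tau$. Take a chart with $p$ in its core, so that $\bar\varphi(0)=0$. Let $j\le m$ be the largest index such that $\bar\varphi$ is not identically zero on
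$$
\{t=0,\ \ u_i=0\text{ for all }i\le m\text{ with }\sigma_i\gg\sigma_j\}.
$$
It exists by Lemma \ref{time}. Equivalently, $j$ is the largest index with $S(p,\sigma_j)\approx A(p)$. Put $s=\sigma_j$. Put $s_-=\sigma_{j+1}$ if $j<m$, and $s_-=0$ if $j=m$. Then $s_-\ll s$.

Split $(u_1,\dots,u_m)=(x,y,z)$, where the sides of $x$, $y$, $z$ are respectively $\gg s$, $\approx s$, $\ll s$. Let $d\ge1$ be the order of vanishing of $\bar\varphi(0,0,y,z)$ along $\{y=0\}$. We shall pass to a smaller tube on which either Step 1 applies or $(m-j,d)$ is lexicographically smaller.

In each chart put $D_i=(s/\sigma_i)\partial/\partial u_i$ for $i\le j$, and
$$
\varphi_\alpha(t,x,y)=\big(D^\alpha\partial_z^\beta\varphi(t,x,y,0)\big)_{|\beta|\le K}.
$$
By Lemma \ref{germs} (1), we can choose $K$ so that for $|\alpha|\le d$ the size of $D^\alpha\varphi$, as a function of $z$, is $\approx|\varphi_\alpha|$. In particular $|\varphi|\lesssim|\varphi_0|$. Consider the condition
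\begin{equation}\label{order}
|\varphi_\alpha(q)|\approx1\quad\text{for some }|\alpha|\le d.
\end{equation}
It holds at $p$. Where it holds, Taylor's formula in $(x,y)$ gives
\begin{equation}\label{newton}
S_\psi(q,\lambda s)^e\approx|c|\max_{|\alpha|\le d}|\varphi_\alpha(q)|\,\lambda^{|\alpha|}
\qquad(s_-\lesssim\lambda s\lesssim s).
\end{equation}
Indeed, the remainder is $\lesssim|c|\lambda^{d+1}$, which is negligible for $\lambda\ll1$; for $\lambda\approx1$ both sides are $\approx|c|$. In particular
\begin{equation}\label{d}
S(p,\lambda s)^e\approx A(p)^e\lambda^d\quad\text{for all sufficiently large }\lambda\in\m.
\end{equation}
Where \eqref{order} fails, the same expansion gives $S_\psi(q,\lambda s)^e\ll|c|\lambda^d$ for all sufficiently large $\lambda\in\m$. By Lemmas \ref{volume} and \ref{time}, condition \eqref{order} is therefore independent of the chart and invariant on the set $\{R\ll\tau\}$.

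Let $T^\circ$ consist of the points where $R\approx\tau$, together with the points where $R\ll\tau$ and \eqref{order} holds. This set is invariant. If it meets the core of a chart, then it contains the whole chart after we shrink the cube. With these charts, $T^\circ$ is a tube containing $p$.

\medskip
\noindent{\em Step 3. A function of smaller rank.} In a chart where \eqref{order} holds, put
$$
r=\max_{|\alpha|<d}|\varphi_\alpha|^{1/(d-|\alpha|)}.
$$
Since $D^\gamma\varphi_\alpha=\varphi_{\alpha+\gamma}$, Taylor's formula gives
\begin{equation}\label{lip}
s\,r(t,u')\lesssim s\,r(t,u)+\|u-u'\|.
\end{equation}
Let $\Omega(X)=X+s(X/\tau)^e$ if $m<N$, and $\Omega=0$ if $m=N$. Define on $T^\circ$
$$
R_1=sr+s_-+\Omega(R),
$$
with the convention that $R_1=s$ where $R\approx\tau$. The convention agrees with the formula up to $\approx$, since $r\lesssim1$ and $\tau\lesssim s$.

The function $R_1$ is well defined up to $\approx$, and invariant. To see this, let $R(q)\ll\tau$. By \eqref{newton}, $sr(q)+s_-+R(q)$ is the least order of magnitude of a number $\rho\gtrsim s_-+R(q)$ such that
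$$
S(q,\rho)^e\lesssim A(q)^e(\rho/s)^d.
$$
Now apply the Volume Lemma. For $m=N$, omit the summand $R(q)$ in this argument.

We claim that, after a change of charts, $R_1$ is admissible of rank $j-1$. Its constant is $s$, and its polynomials are
$$
sX\quad(i=j),\qquad0\quad(j<i\le m),\qquad\Omega\circ\omega_i\quad(i>m).
$$
In a chart where $R_1\approx s$ we take the constant thickness $s$. In any other chart, the $\varphi_\alpha$ with $|\alpha|<d$ are infinitesimal on the core, and \eqref{order} holds with $|\alpha|=d$. This $\alpha$ involves only the variables $y$. After permuting them, we find a component $\Psi(t,x,y)$ of some $\varphi_{\alpha'}$, $|\alpha'|=d-1$, with
$$
\bar\Psi(0)=0,\qquad\partial\bar\Psi/\partial u_j(0)\ne0.
$$
Take $\Psi$ as the new coordinate $u_j$. This change is bi-Lipschitz for $\|\cdot\|$, because $\Psi$ involves only variables of side $\gtrsim s$. We now have $|u_j|\le r$.

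Put $P^\sharp=sr+s_-+P$ if $m<N$, and $P^\sharp=sr+s_-$ if $m=N$. For $m<N$ we have $(P/\tau)^e\lesssim|\varphi|\lesssim r^d\lesssim r$. Hence in both cases
\begin{equation}\label{R1}
R_1\approx\sum_{i>m}\Omega(\omega_i(|u_i|))+P^\sharp.
\end{equation}
The function $P^\sharp$ satisfies (A3), by \eqref{lip}, and $\sigma_i|u_i|\lesssim P^\sharp$ for $j\le i\le m$. Therefore $P^\sharp\approx s|u_j|+P_1$, where $P_1$ is the restriction of $P^\sharp$ to $u_j=\dots=u_m=0$. The function $P_1^{\,e\cdot d!}$ is comparable to the norm of a scaled germ with a non-zero constant component. Conditions (A1)--(A3) for $R_1$ follow from these formulae, and the claim is proved.

\medskip
\noindent{\em Step 4. The new tube.} Apply the induction hypothesis to $R_1$, with $\theta_1=R_1(p)$. We obtain a tube $T'\ni p$ on which $R_1\lesssim\theta_1$. Its sides satisfy
\begin{equation}\label{sides}
\sigma_1'\gtrsim\dots\gtrsim\sigma_j'\approx\theta_1\gtrsim s_-,\qquad\sigma_i'\approx\sigma_i\quad(j<i\le m).
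\end{equation}
The first $m$ old coordinates are germs in $t$ and the first $m$ new ones.

We check that $R$ is admissible of rank $m$ on $T'$. This is clear for $m=N$. For $m<N$ put $\tau'=\Omega^{-1}(\theta_1)$ and $\omega_i'(X)=\omega_i(\delta_iX)$. Then $R\lesssim\tau'\lesssim\min(\tau,\theta_1)\lesssim\sigma_m'$. If $\omega_i\ne0$, then $\omega'_i(1)\approx\tau'$ and $a_i/\delta_i$ is finite. If all these quotients are infinitesimal, we translate the chart so that the $a_i$ vanish, and keep $P$. Otherwise $R\approx\tau'$ in the chart, and we take the constant thickness $\tau'$. In either case (A2) and (A3) persist. Note also that $\theta_1\gtrsim\theta$ when $m<N$.

\medskip
\noindent{\em Step 5. Termination.} We mark the data of $R$ on $T'$ with a prime. Suppose that Step 1 does not apply on $T'$. Then a chart of $T'$ with $p$ in its core has the old thickness $P$. We compute in this chart and in the chart of $T^\circ$ from which it comes.

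For $\rho\lesssim\theta_1$, \eqref{sides} gives $\min(\rho,\sigma_i')\approx\min(\rho,\sigma_i)$ for $i\le m$. So the box defining $S'(p,\rho)$ has volume comparable to the one defining $S(p,\rho)$. By Lemma \ref{germs} (4),
\begin{equation}\label{compare}
S(p,\rho)\lesssim S'(p,\rho)\qquad(\rho\lesssim\theta_1).
\end{equation}
On the new chart, $P^e\lesssim|c|r^d\lesssim|c|(\theta_1/s)^d$. Together with \eqref{newton} and \eqref{compare}, this yields
\begin{equation}\label{top}
A'(p)^e\approx S'(p,\theta_1)^e\approx S(p,\theta_1)^e\approx|c|(\theta_1/s)^d.
\end{equation}
Hence $j'\ge j$. If $\theta_1\approx s_-$, then $j'>j$.

Suppose that $j'=j$, so that $\theta_1\gg s_-$. If $m<N$ and $\theta_1\approx P(p)$, then (A3) and \eqref{top} give $A'(p)\lesssim\theta$, which we excluded. So $\theta_1\approx sr(p)$ by \eqref{R1}. Thus $|\varphi_\alpha(p)|\approx(\theta_1/s)^{d-|\alpha|}$ for some $|\alpha|<d$. By \eqref{newton}, \eqref{compare} and \eqref{top},
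$$
S'(p,\lambda\theta_1)^e\gtrsim A'(p)^e\lambda^{d-1}
$$
for all sufficiently large $\lambda\in\m$. Now \eqref{d}, applied on $T'$, shows that $d'<d$.

Therefore we reach Step 1 after finitely many repetitions of Steps 2--4. Composing the substitutions gives (1), and (2) follows from \eqref{sides}.
\end{proof}

\section{Reduction to finite sets.}

\begin{prop}\label{finite}
Let $\F$ be a system and $\Theta$ a thick set. Suppose that $\F_0$ and $\F_t$ are $L$-equivalent for all $t\in\Theta$. Then there is $C$ such that $I(t,C)$ holds for all $t\in\Theta$ near $0$.
\end{prop}

\begin{proof}
Suppose not. By transfer there are $t_0\in\T$, an index $i$, and a set $X\subset\m^n$ of at most $2^n$ points for which no real constant $C$ works. The value $\xi(0)=0$ is always allowed, so we may assume that $X=\{x_1,\dots,x_\ell\}$ consists of distinct non-zero points. Put $x_0=0$.

For a positive integer $C$, consider all $C$-Lipschitz maps $\xi$ on $X\cup\{0\}$ with $\xi(0)=0$. Let $\mu_C$ be the minimum, over these maps, of the largest of the numbers
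$$
|\partial_{t_i}F^0+D_xF^0\xi|,\qquad|\partial_{t_i}F^\nu+D_xF^\nu\xi|-C|F^\nu|\quad(\nu\geq1)
$$
at the points $(x_a,t_0)$. The minimum is attained, so $\mu_C>0$. By saturation there is $\eta>0$ with $\eta\ll\mu_C$ for all $C$.

Let $N=n\ell$, and let the equivalences act diagonally on $(\R^n)^\ell$. Put $p=(x_1,\dots,x_\ell,t_0)$ and $\sigma=\max|x_a|$. The set $T=\{(y,t)\mid|y|\lesssim\sigma,\ t\in\T\}$, with the charts $y=\sigma(b+u)$, $b\in\R^N$, is a tube. With $y_0=0$, let $\Phi(y,t)$ be the vector with components
$$
1,\qquad\frac{y_a-y_b}{|x_a-x_b|},\qquad
\frac{F^0(y_a,t)-F^0(x_a,t_0)}{\eta},\qquad
\frac{F^\nu(y_a,t)}{|F^\nu(x_a,t_0)|+\eta},
$$
where $0\le b<a\le\ell$ and $\nu\ge1$. Then $R=|\Phi|$ is invariant. It is admissible of rank $N$, and $R(p)\approx1$.

By Proposition \ref{shrink}, $p$ lies in the core of a chart $\psi$ on which $R\lesssim1$. Let $(u_0,t_0)$ be its coordinates, and put $\gamma(t)=\psi(u_0,t)$. The scaled germ $\Phi(\gamma(t),t)$ is finite on $\T$. By Lemma \ref{germs} (3) it is a germ, so its derivatives at $t_0$ are finite.

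Put $\xi(x_a)=\partial_{t_i}\gamma_a(t_0)$. Differentiating the components of $\Phi$, we find an integer $C$ such that $\xi$ is $C$-Lipschitz on $X\cup\{0\}$ and $\mu_C\le C\eta$. This contradicts the choice of $\eta$.
\end{proof}

\begin{lem}\label{flow}
Suppose that $\F$ satisfies $(I)$, and let $e_i$ be a basis vector of $\R^k$. For each $t$ near $0$ there is a bi-Lipschitz map $(x,v)\mapsto(g_v(x),v)$ of $(\R^n\times\R,0)$ such that $g_v$ is an equivalence from $\F_t$ to $\F_{t+ve_i}$. The constants and neighbourhoods do not depend on $t$.
\end{lem}

\begin{proof}
By Theorem \ref{fs}, $K_i^C(\cdot,t+ve_i)$ has a $\gamma C$-Lipschitz selection $\xi_v$ on $B_{1/C}$. The $\gamma C$-Lipschitz maps vanishing at $0$ form a compact metric space, and the set of pairs $(v,\xi_v)$ as above is closed. So $\xi_v$ can be chosen as a Borel function of $v$.

Let $g_v$ be the Carath\'eodory flow of $dx/dv=\xi_v(x)$. By Gronwall's inequality, $g_v$ and its inverse are Lipschitz in $(x,v)$, with uniform constants. Along the trajectories $F^0$ is constant, and $|F^\nu|$ changes at most by the factor $e^{C|v|}$.
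\end{proof}

\section{Proofs of the main results.}

\begin{proof}[Proof of the Main Theorem]
We prove the equivalence for every system. We noted (3) $\Rightarrow$ (1) in \S 2. Proposition \ref{finite} gives (1) $\Rightarrow$ (2). Lemma \ref{flow}, applied to the $k$ directions in turn, gives (2) $\Rightarrow$ (1).

Assume (1). We may add the map $x$ to the list $F^1,\dots,F^l$, since equivalences preserve $|x|$ up to a constant. Consider the system
$$
\F^+((x,v),t)=\big((F^0(x,t+ve_1),v);\ F^\nu(x,t+ve_1),\ \nu\ge1\big),
$$
in which $v$ is a space variable. By Lemma \ref{flow}, $\F^+_t$ is equivalent to the product system $((F^0_t(x),v);F^\nu_t(x))$, uniformly in $t$. By (1), these product systems are uniformly equivalent to each other. Hence $\F^+$ is uniformly trivial.

Repeating this for $e_2,\dots,e_k$, we find that
$$
\big((F^0(x,t+v),v);\ F^\nu(x,t+v),\ \nu\ge1\big),\qquad(x,v)\in\R^n\times\R^k,
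$$
is uniformly trivial. Apply Proposition \ref{finite} and Theorem \ref{fs} to this system at $t=0$. For each $i$ we obtain a Lipschitz vector field in the variables $(x,v)$. Its $v$-component vanishes, because $v$ is preserved exactly. Its $x$-component $\xi_i$ satisfies $|\xi_i|\le C|x|$, because $x$ is in the list. Thus $\xi_i(x,v)\in K_i^C(x,v)$, which is (3).

For right equivalence, $\xi_i$ is a Lipschitz selection of the affine spaces $\{\xi\mid\partial_{t_i}F+D_xF\,\xi=0\}$ for $x\ne0$, and $\{0\}$ for $x=0$. On a small closed ball this family is definable in $\R_{\rm an}$. Theorem \ref{pr} gives a subanalytic Lipschitz selection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{whitney}]
Both forms of \eqref{thom} follow from $K_i^C(x,t)\ne\emptyset$. The flow of $\partial/\partial t_i+\xi_i$ preserves $F^{-1}(0)$, so this field is tangent to its smooth part. The distance from $\partial/\partial t_i$ to the tangent space is therefore at most $C|x|$. This is condition $(w)$, which implies Whitney's conditions for subanalytic sets (\cite{V}).

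Finally, the flow over the segment from $t$ to $t'$ carries the germ $F_t^{-1}(0)$ onto $F_{t'}^{-1}(0)$. It moves $x$ by at most $C'|t-t'||x|$, and hence moves $x/|x|$ by at most $2C'|t-t'|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moduli}]
By the Tarski--Seidenberg theorem, the set of pairs $(t,C)$ satisfying $I(t,C)$ is semialgebraic. Let $\Sigma\subset\R$ be its projection. On $\Sigma$ we can choose $C$ as a semialgebraic function of $t$, continuous outside a finite set. So, apart from finitely many points, $\Sigma$ is a finite union of open intervals on which $(I)$ holds locally. The Main Theorem applies there.

Suppose that one class contains $F_t$ for uncountably many $t\notin\Sigma$. Then, for some integer $L$, uncountably many of these germs are $L$-equivalent to a fixed one. The set $\Theta$ of their parameters contains an accumulation point $t_0$ of itself. Thus $\Theta-t_0$ is thick, and Proposition \ref{finite} gives $t_0\in\Sigma$. This is a contradiction.
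\end{proof}

\begin{rem}
For a polynomial family with real algebraic coefficients, $(I)$ is a sentence in the theory of real closed fields. Uniform bi-Lipschitz triviality of such families is therefore decidable.

The flows constructed above are not shown to be subanalytic or arc-analytic. We leave open whether every uniformly trivial family of real analytic functions is blow-analytically trivial.
\end{rem}

\end{document}
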